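\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qstIntro}{Question}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fthree}{\mathbb{F}_3}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\baselineskip=17pt

\title[Element orders and the random graph]
{Element orders and the random graph on Hall's universal group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Ha$ be Hall's universal locally finite group and let $\Ha_m$ be its set of elements of order $m$. We prove that the Cayley graph $\Cay(\Ha,\Ha_m)$ is isomorphic to the random graph if and only if $m\geq 5$. This solves a problem of Sklinos and Song, who settled the cases $m\geq 7$ and $m\leq 3$. More generally, we determine all conjugation-invariant subsets of $\Ha$ whose Cayley graph is the random graph.

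The positive half rests on the fact that arbitrary orders greater than $4$ can be prescribed on a coset of a finite group inside a finite overgroup. For the negative half, we show that no coset of $\Sym(9)$ in a finite group consists of elements of order $4$.

Finally, we show that for countable existentially closed groups the threshold is $4$ instead of $5$.
\end{abstract}

\maketitle

\section{Introduction}

Hall's universal group $\Ha$ and the random graph are the Fra\"{i}ss\'e limits of the finite groups and of the finite graphs. Each is characterized by an extension property, so a question about realizing the graph inside the group is a question about extensions of finite groups. Cameron and Johnson \cite{CJ} found a condition under which a countable group has the random graph as a Cayley graph. Sklinos and Song \cite{SS} verified it for $\Ha$ and went on to look for connection sets that are defined by the group structure.

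The simplest candidates are the nonidentity conjugacy classes of $\Ha$. These are the sets $\Ha_m$ of elements of order exactly $m$, for $m\geq 2$.

\begin{qstIntro}
For which $m$ is $\Cay(\Ha,\Ha_m)$ isomorphic to the random graph?
\end{qstIntro}

Sklinos and Song proved that every $m\geq 7$ has this property and that $2$ and $3$ do not. They left open the problem of finding the least such $m$. We decide the three remaining values.

\begin{thmIntro}\label{intro:single}
Let $m\geq 2$. Then $\Cay(\Ha,\Ha_m)$ is isomorphic to the random graph if and only if $m\geq 5$.
\end{thmIntro}

In fact we treat all unions of conjugacy classes at once. For a set $M\subseteq\{2,3,\ldots\}$, put $\Ha_M=\bigcup_{m\in M}\Ha_m$. Every connection set that is definable in $\Ha$ without parameters is invariant under conjugation, and hence has this form.

\begin{thmIntro}\label{intro:all}
Let $M\subseteq\{2,3,\ldots\}$. Then $\Cay(\Ha,\Ha_M)$ is isomorphic to the random graph if and only if $M$ contains some integer greater than $4$ and omits some integer greater than $4$.
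\end{thmIntro}

Thus exactly sixteen sets $M$ fail, namely the subsets of $\{2,3,4\}$ and their complements. Both theorems are consequences of the following statement about finite groups.

\begin{thmIntro}\label{intro:finite}
\leavevmode
\begin{enumerate}
\item For every finite group $F$ and every function $f\colon F\to\{5,6,\ldots\}$, there are a finite group $G\geq F$ and an element $x\in G$ such that $ax$ has order $f(a)$ for all $a\in F$.
\item If $G$ is a finite group and $F\leq G$ is isomorphic to $\Sym(9)$, then every coset $Fx$ contains an element whose order does not divide $4$.
\item There is a finite group $B$ such that every coset $Bx$ in every finite overgroup of $B$ contains an element of order at least $5$.
\end{enumerate}
\end{thmIntro}

The proof of (1) follows the plan of \cite{SS}: we impose the desired relations, prove that the resulting group is residually finite, and pass to a finite quotient. In \cite{SS} residual finiteness comes from a theorem of Martin and Steenbock \cite{MS} on $C'(1/6)$ quotients of free products, and the $C'(1/6)$ condition is the source of the bound $7$. We work directly with
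\[
Q=\langle F,x\mid (ax)^{f(a)}=1\ \ (a\in F)\rangle .
\]
This group acts on a polygonal complex with bipartite vertex links, so the polygons may be given right angles. Right-angled pentagons exist in the hyperbolic plane, and this allows us to apply Agol's theorem \cite{Agol} as soon as $f\geq 5$.

Most of the work goes into (2). When $f$ is constantly $4$, the group $F$ still embeds in $Q$ and the elements $ax$ still have order $4$. The obstruction appears only in the finite quotients of $Q$. Here $Q$ is a lattice in a product of two trees, the setting in which Wise \cite{Wise} and Burger and Mozes \cite{BM} found groups that are not residually finite. We borrow a strategy from that subject: find a subgroup that is not closed in the profinite topology, and use that, in any finite quotient, whatever centralizes the subgroup also centralizes its closure. It goes back to Wise's doubling construction; see also \cite{BK,Cap,CW}. In our situation it forces every element $a$ of a suitable copy of $\Sym(3)$ to commute with $xax^{-1}$. This is Sidki's weak commutativity relation \cite{Sid}, and a short computation then gives a contradiction. The argument is elementary and uses no results from these papers. Part (3) follows from (2) and its analogue for order $3$ by the Hales--Jewett theorem.

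Finally, we show that the failure at $4$ disappears when infinite overgroups are allowed.

\begin{thmIntro}\label{intro:ec}
Let $G$ be a countable existentially closed group, let $m\geq 2$, and let $G_m$ be the set of elements of $G$ of order $m$. Then $\Cay(G,G_m)$ is isomorphic to the random graph if and only if $m\geq 4$.
\end{thmIntro}

\section{Preliminaries}

\subsection{Hall's universal group and the random graph}

If $G$ is a group and $S\subseteq G\setminus\{1\}$ is closed under inversion, then $\Cay(G,S)$ is the graph on $G$ in which $y$ and $z$ are adjacent when $y^{-1}z\in S$. A countable graph is isomorphic to the random graph if and only if it has the \emph{extension property}: for any disjoint finite sets of vertices $U$ and $V$, some vertex outside $U\cup V$ is adjacent to all of $U$ and to none of $V$.

We use the following properties of $\Ha$.

\begin{thm}[Hall \cite{Hal}]\label{thm:Hall}
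The group $\Ha$ is countable and locally finite, and any two of its elements of the same order are conjugate. If $F\leq\Ha$ is finite and $G$ is a finite overgroup of $F$, then the inclusion of $F$ extends to an embedding of $G$ in $\Ha$. In particular, every finite group embeds in $\Ha$.
\end{thm}

\subsection{Complexes of groups over square complexes}

Our reference is \cite[Chapter III.$\mathcal C$]{BH}. Let $Y$ be a finite connected square complex, in which sides and corners of the same square may be identified. Orient the boundary of each square. We only need complexes of groups over $Y$ whose edge groups and square groups are trivial. Such a complex of groups is specified by a group $G_v$ for each vertex $v$ and a \emph{label} in $G_v$ for each corner at $v$. In the language of \cite{BH}, a corner carries two twisting elements and its label is their quotient. The compatibility conditions on twisting elements are vacuous here.

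The fundamental group of the complex of groups is generated by the groups $G_v$ and the oriented edges of $Y$. Reversing an edge inverts the corresponding generator, the edges of a chosen maximal tree are trivial, and each square gives the relator obtained by reading its sides and corner labels in order.

Let $L_v$ be the link of $v$ in the local development. Its vertices are the pairs $(g,\alpha)$, where $g\in G_v$ and $\alpha$ is an end of an edge at $v$. A corner with label $\ell$, at which the boundary of its square arrives along $\alpha$ and leaves along $\beta$, contributes an edge from $(g,\alpha)$ to $(g\ell,\beta)$ for each $g\in G_v$.

The next statement is the developability theorem for nonpositively curved complexes of groups, combined with the link condition and the Cartan--Hadamard theorem.

\begin{thm}[{\cite[III.$\mathcal C$.4.17, II.5.6 and II.4.1]{BH}}]\label{thm:develop}
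Let $\kappa\in\{0,-1\}$. Give each square of $Y$ the metric of a convex quadrilateral in the plane of curvature $\kappa$, so that sides are glued by isometries. Give each edge of $L_v$ the angle of its corner as its length. Suppose that every embedded cycle in every $L_v$ has length at least $2\pi$.

Then each $G_v$ embeds in the fundamental group $Q$ of the complex of groups. Moreover, $Q$ acts on a simply connected square complex $X$ with quotient $Y$, the vertex stabilizers are the conjugates of the groups $G_v$, and the induced metric on $X$ is $\CAT(\kappa)$.
\end{thm}

The combinatorial complex $X$ is the universal development, so it does not depend on the chosen metric.

\begin{thm}[Agol {\cite[Theorem 1.1]{Agol}}]\label{thm:Agol}
If a word-hyperbolic group acts properly and cocompactly on a $\CAT(0)$ cube complex, then it is virtually special. In particular, it is residually finite.
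\end{thm}

The last assertion holds because such a group has a subgroup of finite index that embeds in a right-angled Artin group \cite{HW}.

\subsection{Combinatorial lines}

Let $F$ be a finite set. A \emph{combinatorial line} in $F^N$ is determined by a nonempty set $I\subseteq\{1,\ldots,N\}$ and elements $c_j\in F$ for $j\notin I$. It consists of the tuples that are constant on $I$ and have $j$th coordinate $c_j$ for every $j\notin I$.

\begin{thm}[Hales and Jewett \cite{HJ}]\label{thm:HJ}
For every finite set $F$ there is an $N$ such that every colouring of $F^N$ with two colours is constant on some combinatorial line.
\end{thm}

\section{Cosets with prescribed orders}

In this section we prove Theorem~\ref{intro:finite}(1). Given a group $F$, a finite subset $T\subseteq F$ and a function $f\colon T\to\{4,5,\ldots\}$, put
\[
Q(F,f)=\bigl(F*\langle x\rangle\bigr)\big/\bigl\langle\!\bigl\langle\, (ax)^{f(a)} : a\in T\,\bigr\rangle\!\bigr\rangle ,
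\]
where $\langle x\rangle$ is infinite cyclic. This is a relative presentation of small cancellation type $C(4)$--$T(4)$, of the kind studied by Bogley and Pride \cite{BP}. We use complexes of groups because they also supply the cubulation.

\begin{prop}\label{prop:Q}
Let $Q=Q(F,f)$.
\begin{enumerate}
\item The group $F$ embeds in $Q$, and $ax$ has order $f(a)$ in $Q$ for every $a\in T$.
\item If $F$ is finite, then $Q$ acts properly and cocompactly on a $\CAT(0)$ square complex.
\item If $F$ is finite and $f(a)\geq 5$ for every $a\in T$, then $Q$ is word-hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
Define a square complex $Y$ as follows. Its vertices are $v$, $w$, and one vertex $c_a$ for each $a\in T$. There is an edge $e$ from $v$ to $w$, an edge $e'$ from $w$ to $v$, and an edge $d_a$ from $w$ to $c_a$ for each $a\in T$. For each $a\in T$, attach a square along the path $e\,d_a\,d_a^{-1}e'$.

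Put $G_v=F$ and $G_w=1$, and let $G_{c_a}=\langle z_a\rangle$ be cyclic of order $f(a)$. In the square indexed by $a$, label the corner at $v$ by $a$, the corner at $c_a$ by $z_a^{-1}$, and the two corners at $w$ by $1$. This square gives the relator
\[
a\,e\,d_a\,z_a^{-1}\,d_a^{-1}\,e'.
\]
Choose the maximal tree formed by $e'$ and the edges $d_a$, and write $x$ for the generator $e$. The relators then say that $z_a=ax$. Hence the fundamental group of this complex of groups is $Q$.

There are three kinds of links.
\begin{itemize}
\item The graph $L_v$ has vertex set $F\times\{e',e\}$, and $(g,e')$ is joined to $(ga,e)$ for $g\in F$ and $a\in T$. It is bipartite and has no multiple edges.
\item The graph $L_w$ is complete bipartite, with parts $\{e,e'\}$ and $\{d_a:a\in T\}$.
\item The graph $L_{c_a}$ is a cycle with $f(a)$ edges.
\end{itemize}
Every embedded cycle in these graphs has at least four edges. Therefore Theorem~\ref{thm:develop} applies with $\kappa=0$ when all squares are Euclidean unit squares. It shows that $F$ and the groups $\langle z_a\rangle$ embed in $Q$, which is (1). If $F$ is finite, then the action on the development $X$ has finite stabilizers and finite quotient, which gives (2).

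For (3), take a regular right-angled pentagon in the hyperbolic plane and cut it along the perpendiculars from its centre to its sides. This gives five congruent quadrilaterals. Each has angle $2\pi/5$ at the centre and three right angles, and is symmetric about its diagonal through the centre. Give every square of $Y$ the metric of this quadrilateral, with the centre placed at $c_a$. By the symmetry, the gluings are isometries. Cycles in $L_v$ and $L_w$ still have length at least $2\pi$, and $L_{c_a}$ has length $2\pi f(a)/5\geq 2\pi$. So $X$ also carries a $Q$-invariant $\CAT(-1)$ metric. The action is proper and cocompact, and hence $Q$ is word-hyperbolic.
\end{proof}

\begin{thm}\label{thm:prescribe}
Let $F$ be a finite group and let $f\colon F\to\{5,6,\ldots\}$. There are a finite group $G\geq F$ and an element $x\in G\setminus F$ such that $ax$ has order $f(a)$ for every $a\in F$.
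\end{thm}

\begin{proof}
By Proposition~\ref{prop:Q} and Theorem~\ref{thm:Agol}, the group $Q(F,f)$ is residually finite. It therefore has a finite quotient $G$ in which the finite set
\[
F\cup\bigcup_{a\in F}\langle ax\rangle
\]
is mapped injectively. Identify $F$ and $x$ with their images. Then $ax$ has order $f(a)$ in $G$ for every $a\in F$. In particular $1\notin Fx$, so $x\notin F$.
\end{proof}

\section{Cosets of elements of small order}

We now prove parts (2) and (3) of Theorem~\ref{intro:finite}. The first lemma is the only place where finiteness of the ambient group is used.

\begin{lemma}\label{lem:sequence}
Let $G$ be a finite group, let $u\in G$, and let $(\gamma_n)_{n\in\Z}$ be elements of $G$ with $\gamma_n^3=1$. Suppose that
\begin{equation}\label{eq:shift}
u\,\gamma_n^{\eps}\gamma_{n+1}^{-\eps}\,u^{-1}=\gamma_{n+1}^{-\eps}\gamma_{n+2}^{-\eps}
\qquad(n\in\Z,\ \eps=\pm1).
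\end{equation}
Then $\gamma_0$ belongs to the subgroup $E=\langle \gamma_n^{\eps}\gamma_{n+1}^{-\eps} : n\in\Z,\ \eps=\pm1\rangle$.
\end{lemma}

\begin{proof}
Let $R=\langle\gamma_n:n\in\Z\rangle$. For $n,k\in\Z$, put $e(n,k)=\gamma_0^k\gamma_n^{-k}$. This element depends only on $n$ and on $k$ modulo $3$. The identity
\[
\gamma_n^{\eps}\gamma_{n+1}^{-\eps}=e(n,\eps)^{-1}e(n+1,\eps),
\]
together with $e(0,k)=1$, shows that the elements $e(n,k)$ lie in $E$ and generate it. Since
\begin{equation}\label{eq:conj}
\gamma_0\,e(n,k)\,\gamma_0^{-1}=e(n,k+1)\,e(n,1)^{-1},
\end{equation}
the element $\gamma_0$ normalizes $E$. As $\gamma_n=e(n,1)^{-1}\gamma_0$, we obtain $R=E\langle\gamma_0\rangle$.

Suppose that $\gamma_0\notin E$. Then $\gamma_0$ has order $3$ and $R=E\rtimes\langle\gamma_0\rangle$. Let $\mathcal S$ be the set of sequences $(h(\gamma_n))_{n\in\Z}$, where $h$ ranges over the homomorphisms from $R$ to the additive group $\Fthree$. This set is finite because $R$ is finite. The quotient map $R\to R/E$ shows that it contains the constant sequence $1$.

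Let $\xi\in\mathcal S$ come from a homomorphism $h$. Define a sequence $\eta$ by
\begin{equation}\label{eq:eta}
\eta_0=0,\qquad \eta_{n+1}-\eta_n=\xi_{n+1}+\xi_{n+2}\quad(n\in\Z).
\end{equation}
We claim that $\eta\in\mathcal S$. By \eqref{eq:shift} we have $uEu^{-1}\leq R$, so $h'(y)=h(uyu^{-1})$ defines a homomorphism $h'\colon E\to\Fthree$, and
\[
h'(\gamma_n^{\eps}\gamma_{n+1}^{-\eps})=-\eps(\xi_{n+1}+\xi_{n+2})=\eps(\eta_n-\eta_{n+1}).
\]
It follows that $h'(e(n,k))=-k\eta_n$ for all $n$ and $k$. By \eqref{eq:conj}, the homomorphism $h'$ is invariant under conjugation by $\gamma_0$. Hence it extends to a homomorphism on $E\rtimes\langle\gamma_0\rangle$ that sends $\gamma_0$ to $0$. The extension sends $\gamma_n=e(n,1)^{-1}\gamma_0$ to $\eta_n$, which proves the claim.

Let $\Delta$ be the difference operator, $(\Delta\xi)_n=\xi_{n+1}-\xi_n$. Say that $\xi$ has \emph{degree} $d$ if $\Delta^d\xi$ is a nonzero constant sequence. A sequence has at most one degree. The recursion \eqref{eq:eta} can be written as
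\[
\Delta\eta=(1+\Delta)(2+\Delta)\xi .
\]
If $\xi$ has degree $d$, then $\Delta^{d+1}\eta=2\Delta^d\xi$, so $\eta$ has degree $d+1$. Starting from the constant sequence $1$, we find in $\mathcal S$ a sequence of every degree. This is impossible, since $\mathcal S$ is finite.
\end{proof}

For the rest of the section, whenever an element $x$ of a group $G$ is given, we write
\[
a_i=x^iax^{-i},\qquad s(a)=a_0a_1\qquad(a\in G).
\]
If $x^m=1$, then $(ax)^m=a_0a_1\cdots a_{m-1}$. The notation $A=\langle r,\sigma\rangle\cong\Sym(3)$ will always mean that $r$ has order $3$, that $\sigma$ has order $2$, and that $\sigma r\sigma=r^{-1}$.

Suppose that $F\leq G$ and that $(ax)^4=1$ for all $a\in F$. Taking $a=1$ gives $x^4=1$. Consequently
\begin{equation}\label{eq:four}
a_0a_1a_2a_3=1,\qquad x^2s(a)x^{-2}=s(a)^{-1}\qquad(a\in F).
\end{equation}

\begin{lemma}\label{lem:closure}
Let $G$ be a finite group, let $x\in G$, and let $A=\langle r,\sigma\rangle\cong\Sym(3)$ be a subgroup of $G$. If $(ax)^4=1$ for all $a\in A$, then $r_1$ belongs to the subgroup $D=\langle s(a):a\in A\rangle$.
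\end{lemma}

\begin{proof}
Put $t=s(\sigma)=\sigma_0\sigma_1$ and $u=\sigma_0x^2$. Both $\sigma_0$ and $x^2$ invert $t$ by conjugation, so $u$ commutes with $t$. Define a sequence $(\gamma_n)_{n\in\Z}$ of elements of order $3$ by
\[
\gamma_0=r_1^{-1},\qquad \gamma_1=r_0,\qquad \gamma_{n+2}=t\gamma_n^{-1}t^{-1}\quad(n\in\Z).
\]
Thus $\gamma_2=tr_1t^{-1}=\sigma_0r_1^{-1}\sigma_0$ and $\gamma_3=tr_0^{-1}t^{-1}$. For $\eps=\pm1$ we have
\begin{align*}
\gamma_0^{\eps}\gamma_1^{-\eps}&=r_1^{-\eps}r_0^{-\eps}=s(r^{\eps})^{-1},\\
\gamma_1^{\eps}\gamma_2^{-\eps}&=r_0^{\eps}\sigma_0r_1^{\eps}\sigma_0=s(r^{\eps}\sigma)\,s(\sigma)^{-1}.
\end{align*}
These elements lie in $D$. We conjugate them by $u$, using \eqref{eq:four} for the factor $x^2$. The first gives
\[
u\,\gamma_0^{\eps}\gamma_1^{-\eps}\,u^{-1}
=\sigma_0\,r_0^{\eps}r_1^{\eps}\,\sigma_0
=r_0^{-\eps}\cdot\sigma_0r_1^{\eps}\sigma_0
=\gamma_1^{-\eps}\gamma_2^{-\eps}.
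\]
The second gives
\begin{align*}
u\,\gamma_1^{\eps}\gamma_2^{-\eps}\,u^{-1}
&=\sigma_0\,s(r^{\eps}\sigma)^{-1}s(\sigma)\,\sigma_0\\
&=\sigma_0\cdot\sigma_1r_1^{-\eps}\sigma_0r_0^{-\eps}\cdot\sigma_0\sigma_1\cdot\sigma_0
=t\,r_1^{-\eps}r_0^{\eps}\,t^{-1}
=\gamma_2^{-\eps}\gamma_3^{-\eps}.
\end{align*}
So \eqref{eq:shift} holds for $n=0$ and $n=1$.

Conjugation by $t$ fixes $u$, preserves $D$, and sends $\gamma_n^{\eps}$ to $\gamma_{n+2}^{-\eps}$. Hence \eqref{eq:shift} holds for all $n$, and the subgroup $E$ of Lemma~\ref{lem:sequence} is contained in $D$. That lemma gives $r_1^{-1}=\gamma_0\in D$.
\end{proof}

We next exhibit elements that centralize $D$.

\begin{lemma}\label{lem:commute}
Let $F\leq G$ be finite groups and let $x\in G$ satisfy $(ax)^4=1$ for all $a\in F$. Let $A=\langle r,\sigma\rangle\cong\Sym(3)$ be a subgroup of $F$, and let $b\in F$ centralize $A$. Then $r_0$ commutes with $b_1$.
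\end{lemma}

\begin{proof}
Let $a\in A$. Applying \eqref{eq:four} to $ab=ba$, and then to $a$, we get
\[
1=(b_0a_0)(a_1b_1)(b_2a_2)(a_3b_3)=b_0\,s(a)\,b_1b_2\,s(a)^{-1}\,b_3 .
\]
Hence $s(a)\,b_1b_2\,s(a)^{-1}=b_0^{-1}b_3^{-1}=b_1b_2$, where the last equality is \eqref{eq:four} for $b$. Thus $b_1b_2$ commutes with every $s(a)$ for $a\in A$. By Lemma~\ref{lem:closure}, it commutes with $r_1$. Since $b_1$ commutes with $r_1$, so does $b_2$. Conjugating by $x^{-1}$ gives the result.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $G$ be a finite group containing $F=\Sym(9)$, and let $x\in G$ satisfy $(ax)^4=1$ for all $a\in F$. Then $F$ has a subgroup $A\cong\Sym(3)$ such that $b_0$ commutes with $b_1$ for every $b\in A$.
\end{lemma}

\begin{proof}
Let $A\cong\Sym(3)$ act on nine points with one regular orbit and one orbit of size three. Every nonidentity $b\in A$ is then a product of $k$ disjoint cycles of length $d$, where $(d,k)$ is $(2,4)$ or $(3,3)$. In both cases $k\geq 3$ and $d$ divides $k$.

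Fix such an element $b$. Its centralizer in $F$ contains the wreath product
\[
W=(\Z/d\Z)^k\rtimes\Sym(k),
\]
whose base group has the $k$ cycles of $b$ as a basis $v_1,\ldots,v_k$. In additive notation, $b=v_1+\cdots+v_k$. Let $N$ be the normal closure of $\Alt(k)$ in $W$. Since $\Alt(k)$ is transitive on $\{1,\ldots,k\}$, every $v_i-v_j$ is a commutator of $v_j$ with an element of $\Alt(k)$, and so lies in $N$. Hence $N$ contains every vector with coordinate sum zero. As $d$ divides $k$, it contains $b$.

The group $N$ is generated by the $W$-conjugates of the $3$-cycles of $\Sym(k)$. Each such conjugate $r$ lies in a copy of $\Sym(3)$ inside $W$, and $b$ centralizes this copy. By Lemma~\ref{lem:commute}, each such $r$ commutes with $b_1$. Therefore all of $N$ commutes with $b_1$, and in particular $b=b_0$ does.
\end{proof}

The following computation is valid in any group. We will apply it for both of the orders $3$ and $4$.

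\begin{lemma}\label{lem:identity}
Let $G$ be a group, let $x\in G$, and let $A=\langle r,\sigma\rangle\cong\Sym(3)$ be a subgroup of $G$. Suppose that $a_0$ commutes with $a_1$ for every $a\in A$. Put
\[
t=s(\sigma),\qquad q=s(r),\qquad p=s(r\sigma)\,t^{-1}=r_0\sigma_0r_1\sigma_0 .
\]
Then $p^3=1$, $pq=qp$ and $tqt^{-1}=pq$.
\end{lemma}

\begin{proof}
By hypothesis, $s(r\sigma)=r_1\sigma_1r_0\sigma_0$ and $t=\sigma_0\sigma_1=\sigma_1\sigma_0$. This gives two expressions for $p$:
\[
p=r_0\cdot(\sigma_0r_1\sigma_0)=r_1\cdot(\sigma_1r_0\sigma_1).
\]
In each of them the two factors commute. Indeed, they are obtained from the commuting pairs $(r_0^{-1},r_1)$ and $(r_1^{-1},r_0)$ by conjugating by $\sigma_0$ and $\sigma_1$, respectively. Hence $p^3=1$, and $p$ commutes with $r_0$, with $r_1$, and with $q=r_0r_1$. Finally,
\[
tr_0t^{-1}=\sigma_1r_0^{-1}\sigma_1=p^{-1}r_1,
\qquad
tr_1t^{-1}=\sigma_0r_1^{-1}\sigma_0=p^{-1}r_0 .
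\]
Multiplying these equations gives $tqt^{-1}=p^{-2}q=pq$.
\end{proof}

\begin{thm}\label{thm:four}
Let $G$ be a finite group and let $F\leq G$ be isomorphic to $\Sym(9)$. There is no $x\in G$ such that $(ax)^4=1$ for all $a\in F$.
\end{thm}

\begin{proof}
Suppose that $x$ is such an element. Let $A=\langle r,\sigma\rangle$ be given by Lemma~\ref{lem:weak}, and let $t,q,p$ be as in Lemma~\ref{lem:identity}. Each of $t=s(\sigma)$ and $s(r\sigma)$ is a product of two commuting involutions, and so equals its own inverse. By \eqref{eq:four}, conjugation by $x^2$ therefore fixes $t$ and $p$, and it inverts $q$. Conjugating the identity $tqt^{-1}=pq$ by $x^2$ gives
\[
tq^{-1}t^{-1}=pq^{-1}.
\]
Inverting the same identity gives $tq^{-1}t^{-1}=p^{-1}q^{-1}$. Hence $p^2=1$. Since $p^3=1$, we conclude that $p=1$.

Now $r_0^{-1}r_1=\sigma_0p\sigma_0=1$, so $x$ commutes with $r$. But then $1=(rx)^4=r^4x^4=r$, a contradiction.
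\end{proof}

\begin{rmk}
We do not claim that $9$ is the least possible degree. It cannot be lowered to $3$. To see this, embed $A=\langle r,\sigma\rangle\cong\Sym(3)$ in $A^4\rtimes\Z/4\Z$ by $a\mapsto(a,a,\sigma a\sigma,\sigma a\sigma)$, and let $x$ be the cyclic shift. Since $a^2\cdot\sigma a^2\sigma=1$ for every $a\in A$, all elements of $Ax$ have order $4$.
\end{rmk}

For order $3$, the group $\Sym(3)$ is already an obstruction, even in infinite groups. The first step of the proof is a variant of the computation that Sklinos and Song use for $\Cay(\Ha,\Ha_3)$.

\begin{lemma}\label{lem:three}
Let $G$ be a group and let $A\leq G$ be isomorphic to $\Sym(3)$. There is no $x\in G$ such that $(ax)^3=1$ for all $a\in A$.
\end{lemma}

\begin{proof}
Suppose that $x$ is such an element. Then $x^3=1$ and $a_0a_1=a_2^{-1}$ for all $a\in A$. Replacing $a$ by $a^{-1}$ and inverting gives $a_1a_0=a_2^{-1}$. So Lemma~\ref{lem:identity} applies to $A=\langle r,\sigma\rangle$, with
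\[
t=\sigma_2,\qquad q=r_2^{-1},\qquad p=(r\sigma)_2\,\sigma_2=r_2 .
\]
The identity $tqt^{-1}=pq$ now reads $r_2=1$, a contradiction.
\end{proof}

It remains to exclude cosets in which several small orders occur together.

\begin{thm}\label{thm:mixed}
There is an $N$ such that, for $B=\Sym(9)^N$, every coset $Bx$ in every finite overgroup of $B$ contains an element of order at least $5$.
\end{thm}

\begin{proof}
Let $F=\Sym(9)$ and take $N$ from Theorem~\ref{thm:HJ}. Suppose that $G\geq B$ is finite and that every element of $Bx$ has order at most $4$. Colour $b\in B=F^N$ according to whether or not $bx$ has order $3$. There is a monochromatic combinatorial line, say with data $I$ and $(c_j)_{j\notin I}$.

Let $F'\cong F$ be the subgroup of tuples that are constant on $I$ and trivial outside $I$. Let $c\in B$ be the tuple that is trivial on $I$ and has coordinates $c_j$ elsewhere. The line is the coset $F'c$. Thus either every element of $F'(cx)$ has order $3$, or every element of $F'(cx)$ has order dividing $4$. The first alternative contradicts Lemma~\ref{lem:three}, and the second contradicts Theorem~\ref{thm:four}.
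\end{proof}

Theorems~\ref{thm:prescribe}, \ref{thm:four} and \ref{thm:mixed} together prove Theorem~\ref{intro:finite}.

\section{Cayley graphs of Hall's universal group}

We can now prove the main results. Theorem~\ref{intro:single} is the case $M=\{m\}$ of Theorem~\ref{intro:all}.

\begin{proof}[Proof of Theorem~\ref{intro:all}]
Suppose first that there are integers $m,m'\geq 5$ with $m\in M$ and $m'\notin M$. Let $U,V\subseteq\Ha$ be disjoint finite sets, and let $F$ be a finite subgroup of $\Ha$ containing both. Define $f\colon F\to\{m,m'\}$ by setting $f(a)=m$ exactly when $a^{-1}\in U$. Take $G$ and $x$ from Theorem~\ref{thm:prescribe}. By Theorem~\ref{thm:Hall}, we may assume that $F\leq G\leq\Ha$. Then $x\notin U\cup V$, and $y^{-1}x$ has order $m$ for $y\in U$ and order $m'$ for $y\in V$. So $\Cay(\Ha,\Ha_M)$ has the extension property.

For the converse, regard the group $B$ of Theorem~\ref{thm:mixed} as a subgroup of $\Ha$. For every $x\in\Ha$ the group $\langle B,x\rangle$ is finite, so there is a $b\in B$ such that $b^{-1}x$ has order at least $5$. If $M$ contains no integer greater than $4$, then no vertex is adjacent to all of $B$. If $M$ contains every integer greater than $4$, then every vertex is adjacent to some element of $B$. In either case the extension property fails.
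\end{proof}

\begin{rmk}
The Hales--Jewett theorem is not needed for Theorem~\ref{intro:single}. For $m=2,4$, Theorem~\ref{thm:four} shows directly that a copy of $\Sym(9)$ has no common neighbour in $\Cay(\Ha,\Ha_m)$. For $m=3$ the same follows from Lemma~\ref{lem:three}.
\end{rmk}

\section{Existentially closed groups}

The coset excluded by Theorem~\ref{thm:four} does exist in an infinite group. More precisely, we have the following.

\begin{cor}\label{cor:nonRF}
The group
\[
Q=\langle \Sym(9),x\mid (ax)^4=1\ \ (a\in\Sym(9))\rangle
\]
contains $\Sym(9)$ and acts properly and cocompactly on a $\CAT(0)$ square complex. Every homomorphism from $Q$ to a finite group is trivial on $\Alt(9)$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:Q}. By Theorem~\ref{thm:four}, a homomorphism from $Q$ to a finite group is not injective on $\Sym(9)$. Every nontrivial normal subgroup of $\Sym(9)$ contains $\Alt(9)$.
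\end{proof}

A group $G$ is \emph{existentially closed} if every finite system of equations and inequations with coefficients in $G$ that has a solution in some overgroup of $G$ has a solution in $G$. Such a group contains a copy of every finite group $F$, since the multiplication table of $F$ is realized in $G\times F$.

\begin{proof}[Proof of Theorem~\ref{intro:ec}]
Let $m\geq 4$ and let $U,V\subseteq G$ be disjoint finite sets. Put $T=U^{-1}\cup V^{-1}$, and let $f\colon T\to\{m,m+1\}$ take the value $m$ on $U^{-1}$ and the value $m+1$ on $V^{-1}$. The requirement that $ax$ have order $f(a)$ for all $a\in T$ is a finite system of equations and inequations in $x$. By Proposition~\ref{prop:Q}(1), it has a solution in the overgroup $Q(G,f)$, and hence it has one in $G$. This solution lies outside $U\cup V$ and is adjacent to all of $U$ and to none of $V$.

Now let $m\in\{2,3\}$, and choose a subgroup $A\cong\Sym(3)$ of $G$. A common neighbour $x$ of the elements of $A$ would satisfy $(ax)^m=1$ for all $a\in A$. For $m=3$ this contradicts Lemma~\ref{lem:three}. For $m=2$ it means that conjugation by $x$ inverts every element of $A$, which is impossible because $A$ is not abelian. So the extension property fails in both cases.
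\end{proof}

\end{document}
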